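\documentclass[11pt, a4paper]{article}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,booktabs,xspace,enumerate}
\usepackage[small]{caption}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{hyperref}
\usepackage{thm-restate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ALG}{\textnormal{\textsc{Alg}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\LEV}{\textnormal{\textsc{Levels}}\xspace}
\newcommand{\FIFO}{\textnormal{FIFO}\xspace}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\ind}[1]{\mathbf 1[#1]}

\title{\bfseries Four Slots Suffice:\\ Optimal Deterministic Paging with Delay and Deadlines}
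\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the deterministic competitive ratio of paging with delay for every cache size $k\geq4$.
It was known to lie between $2k+1$ and $2k+2$.
We give a nonclairvoyant algorithm with adaptive thresholds that is strictly $(2k+1)$-competitive on any number of pages.
The assumption $k\geq4$ is necessary: for $k\leq3$, the optimal ratio exceeds $2k+1$, even with clairvoyance.
For $k=2$ and $k=3$ we still improve on $2k+2$, and for $k=1$ we show that no nonclairvoyant algorithm does.

For paging with deadlines on $n$ pages, we prove a lower bound of $k+1-\frac1{n-k}$.
Hence the known upper bound of $k+1$ is the best possible guarantee in terms of $k$.
\end{abstract}

\section{Introduction}

In paging, requests to $n$ pages are served from a cache with room for $k<n$ of them.
Fetching a page costs one unit, and the pages outside the cache are called \emph{holes}.
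If requests cannot wait, the optimal deterministic competitive ratio is $k$~\cite{ST}.
In \emph{paging with delay}, introduced by Azar et al.~\cite{AGGP}, a request may remain pending at a cost that grows with time.

Krneti\'c et al.~\cite{KMWW} showed that no deterministic algorithm for this problem has a ratio below $2k+1$, and they claimed a matching upper bound.
Melnyk, Thelen and Wang~\cite{MTW} recently showed that the proposed algorithm misses this bound once there are two holes.
They analyzed $\delta$-\FIFO, which fetches a page when its pending requests have accumulated delay $\delta$ and evicts in first-in, first-out order.
Their main theorem is that $1$-\FIFO is $(2k+2)$-competitive.
They recovered the ratio $2k+1$ for a single hole, with $\delta=\frac{k+1}k$, and left the general case open.
The following example shows what goes wrong when there are many holes.

\begin{example}\label{ex:intro}
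Let the cache contain $p_1,\dots,p_k$.
Requests on $q_1,\dots,q_m$ arrive at time zero, and their delays start to grow one after another.
Whenever \FIFO evicts some $p_j$, that page is requested at once.
Each $q_i$ then causes $k+1$ fetches before it leaves the cache, so for $\delta\geq1$ the algorithm pays at least $(2k+2)m$.
An offline schedule passes all the $q_i$ through one cache slot at time zero and pays $m+1$ in total.

Our algorithm behaves like $\frac{k+1}k$-\FIFO while the requests stay within $k+1$ pages.
When a long-absent page intervenes, it lowers its thresholds and gives that page a short stay.
For $k=4$, it may fetch $q_1$ at delay $\frac34$, refetch the evicted page at delay $\frac12$, and evict $q_1$ already at this second fetch.
\end{example}

\paragraph*{Our results}
Table~\ref{tab:results} lists the bounds.
The main result closes the gap for all but three cache sizes.

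\begin{restatable}{theorem}{thmMain}\label{thm:main}
For all $k\geq4$ and $n>k$, the deterministic nonclairvoyant algorithm \LEV is strictly $(2k+1)$-competitive for paging with delay.
\end{restatable}

This is optimal by the lower bound of~\cite{KMWW}, which applies to clairvoyant algorithms on $k+1$ pages.
The theorem cannot be extended to any smaller cache.

\begin{restatable}{theorem}{thmSmall}\label{thm:small-lower}
Every deterministic clairvoyant algorithm for paging with delay on $n\geq k+2$ pages has competitive ratio at least $k+1+\frac12\sqrt{3k(k+1)}$, which exceeds $2k+1$ for $k\leq2$.
For $k=3$ and $n\geq6$, the ratio is at least $7+\eta_0$ for an absolute constant $\eta_0>0$.
\end{restatable}

Thus the optimal ratio, taken over all numbers of pages, equals $2k+1$ if and only if $k\geq4$.
We do not determine its exact value for $k=2$ and $k=3$, but we show that it is below $2k+2$ (Theorem~\ref{thm:small-upper}).
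For $k=1$, the optimal nonclairvoyant ratio is exactly $4$ (Proposition~\ref{prop:one}).

For paging with deadlines, the bounds in~\cite{MTW} are $k+\frac12$ and $k+1$ when $n\geq k+2$.
We show that the upper bound is the right one as $n$ grows.

\begin{restatable}{theorem}{thmDeadlines}\label{thm:deadlines}
For all $n>k\geq1$, no deterministic clairvoyant algorithm for paging with deadlines has competitive ratio below $k+1-\frac1{n-k}$.
\end{restatable}

\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}llll@{}}
\toprule
Problem & Setting & Lower bound & Upper bound\\
\midrule
Delay & $k\geq4$ & $2k+1$ \cite{KMWW} & $2k+1$\\
 & $k=3$, $n\geq6$ & $7+\eta_0$ & $7.5$\\
 & $k=2$, $n\geq4$ & $3+3/\sqrt2>5.12$ & $3+\sqrt7<5.65$\\
 & $k=1$, $n\geq3$ & $2+\sqrt{3/2}>3.22$ & $4$ \cite{MTW}\\
 & $k=1$, nonclairvoyant & $4-\frac8{n+1}$ & $4$ \cite{MTW}\\
 & fixed threshold & $2k+2-\frac1{n-k}$ & $2k+2$ \cite{MTW}\\
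\midrule
Deadlines & $k\geq1$ & $k+1-\frac1{n-k}$ & $k+1$ \cite{MTW}\\
\bottomrule
\end{tabular}
\caption{Deterministic competitive ratios. Entries without a citation are new. All upper bounds are strict and nonclairvoyant. The lower bounds allow an additive constant and, except where indicated, clairvoyance.}
\label{tab:results}
\end{table}

\paragraph*{Related work}
The closest work is~\cite{MTW}, and we use several of its ideas.
These are payment windows, the charging of a payment to offline delay or to an offline eviction in its window, and lower bounds built around a request that is held back.
Our potential $\Phi$ generalizes the rank potential used there.

Our eviction rule follows Young's GreedyDual and Landlord algorithms~\cite{Young94,Young02}, implemented with a global clock as by Cao and Irani~\cite{CI}.
The ratio $2k+1$ also occurs for metrical task systems with $k+1$ states~\cite{BLS} and for paging with rejection penalties, where Epstein et al.~\cite{EILN} proved it tight.
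In those problems a request is settled on arrival, so the offline schedule of Example~\ref{ex:intro} has no counterpart.
Our deadline lower bound uses that schedule to imitate caching with bypassing, whose ratio is $k+1$ (see~\cite{EILN}).
Averaging over several offline schedules is a classical technique~\cite{MMS}.

With randomization, paging with delay has ratio $\Theta(\log k)$~\cite{AGGP}.
Born, Disser and Thelen~\cite{BDT} and Naor and Tsachor~\cite{NT} extended this to weighted pages, improving on Gupta et al.~\cite{GKP}.
Lu, Ren and Liu~\cite{LRL} study a variant that charges the maximum delay per replacement.

\section{Model and notation}\label{sec:model}

We use the model of~\cite{MTW}.
An input is a finite sequence of requests.
Each request has a page, an arrival time, and a delay function that starts at zero and is continuous, nondecreasing and unbounded.
It is \emph{pending} from its arrival until its page is first in the cache, and it costs the value of its delay function at its waiting time.
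Every fetch costs one unit, and several fetches may happen at the same time.
All schedules start from the same cache of $k$ pages.
In \emph{paging with deadlines}, waiting is free, but each request must be served by its deadline.

A \emph{clairvoyant} online algorithm learns a delay function or deadline when the request arrives.
A \emph{nonclairvoyant} one sees only the delay accumulated so far.
We write \ALG and \OPT for the online algorithm and an optimal offline schedule, and also for their costs.
The algorithm is \emph{$\rho$-competitive} if $\ALG\leq\rho\cdot\OPT+c$ for a constant $c$ that does not depend on the input, and \emph{strictly} so if $c=0$.
We may assume that \OPT evicts exactly one page with each fetch and none otherwise.
We abbreviate $S\cup\{p\}$ and $S\setminus\{p\}$ by $S+p$ and $S-p$.

\paragraph*{Timing convention}
Among simultaneous events, arrivals come first, offline moves second, online moves third, and expiring deadlines last.
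A \emph{moment} is a point in the resulting order of events.

\paragraph*{Payment windows}
A \emph{payment} is an online fetch.
The \emph{window} of a payment for page $v$ starts right after the previous online eviction of $v$, or at the start of the execution if there is none, and it ends with the payment.
Every request served by a payment arrives in its window, and windows for the same page are disjoint.

\section{An optimal upper bound for paging with delay}\label{sec:upper}

We first define a class of algorithms and prove two general lemmas about it.
One bounds \OPT from below by a sum of \emph{gains}, and the other expresses \ALG through the same sum.
We then choose the thresholds.
In this section and the next, $k\geq2$, and ``cached'' and ``hole'' refer to the online cache $C_\ALG$.

\subsection{Level algorithms}

A level algorithm has a parameter $K\geq k$ and measures cost in units of $1/K$.
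A fetch therefore costs $K$ units.
The algorithm stores an integer \emph{clock} $B$, an integer \emph{level} $\ell(p)$ for every page, and a distinguished hole $h$.
Each hole $p$ has a \emph{counter} $x(p)$, which grows with the delay of its pending requests, measured in these units.
We write $T$ for the largest cached level.

Initially $B=0$, the cached pages have levels $1,\dots,k$, and all counters are zero.
An arbitrary hole is chosen as $h$ and has level $0$.
The other holes have level $-2$.

A \emph{rule} assigns to each hole $v$ a \emph{depth} $e(v)\geq0$ and a \emph{threshold} $\theta(v)$.
The \emph{base} of $v$ is $\lambda(v)=B-e(v)$.
These values change only at the following two kinds of \emph{steps}.
\begin{description}
\item[Tick.] If no cached page has level $B$ and $x(h)=1$, increase $B$ and $\ell(h)$ by one and set $x(h)=0$.
\item[Payment.] If $x(v)\geq\theta(v)$ for a hole $v$, let $\lambda=\lambda(v)$ and $\theta=\theta(v)$, and do the following.
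\begin{enumerate}
\item \emph{Cap} the cached levels: replace each level above $\lambda+K$ by $\lambda+K$.
\item Evict a page $u$ of minimum level, and set $h=u$, $B=\ell(u)$ and $x(u)=0$.
\item Fetch $v$ and set $\ell(v)=\lambda+\theta$.
\end{enumerate}
\end{description}
Steps are executed as soon as they are enabled.
Ticks have priority, and other ties are broken arbitrarily.
At the end of a step, the rule may \emph{truncate} counters, that is, decrease them.

\begin{definition}\label{def:admissible}
A rule is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}
\item[\textnormal{(A1)}] Every hole $v$ has $\ell(v)\leq\lambda(v)$, $\theta(v)\leq K$ and $\lambda(v)+\theta(v)\in\{B+1,\dots,T+1\}$. Moreover, $\lambda(v)+K$ is an integer or at least $T$.
\item[\textnormal{(A2)}] At a payment for $v$, we have $\theta(v)\leq K+\lambda'-\ell(v)$ for the base $\lambda'$ of every earlier payment in its window.
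\end{enumerate}
\end{definition}

Fix an admissible rule.
Its thresholds lie in $[1,K]$, so every payment serves a request and every request is eventually served.
Let $Z$ be the set of holes of level $B$, and put
\[
z=|Z|-1,\qquad r=|\{p\in C_\ALG:\ell(p)=B\}|,\qquad d=B+k-T,\qquad s=d-r.
\]

\begin{lemma}[Properties of levels]\label{lem:levels}
The following hold between steps.
\begin{enumerate}[(i)]
\item The cached levels together with $B$ form the set $\{B,\dots,T\}$. All holes have level at most $B$, and $h\in Z$.
\item We have $s\geq0$, with equality if and only if the cached levels above $B$ are distinct.
\item If $r\geq1$, the next step is a payment. It keeps $B$, decreases $r$ by one, and increases $s$ by $1-\Delta T\geq0$.
\item If $r=0$, the next step increases $B$ by one and leaves $Z=\{h\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (i) holds initially and is preserved by a tick.
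Before a payment, the minimum cached level $m$ is $B$ if $r\geq1$ and $B+1$ otherwise.
Since $\lambda+K\geq\lambda+\theta\geq B+1$, capping leaves the levels $\{m,\dots,T'\}$ with $T'=\min\{T,\lambda+K\}$.
The clock becomes $m$, and the fetched page gets a level in $\{B+1,\dots,T'+1\}$.
This gives (i), (iii) and (iv).
For (ii), the $k-r$ cached pages above level $B$ take exactly $k-d$ different levels.
\end{proof}

A tick leaves $r\geq1$, so two ticks are never consecutive.
In particular, the execution has finitely many steps, and a tick is always the first step in the window of $h$.

\subsection{Accounting for level algorithms}

For a tick, we set $v=h$, $\lambda=B$ and $\theta=1$.
Every step then gives its page $v$ the level $\lambda+\theta$.
The \emph{gain} of a step is
\[
g=m-\lambda,
\]
where $m$ is the minimum cached level before the step.
We number the steps, write $v_i,\lambda_i,\theta_i,g_i$ for their data, and let $G=\sum_ig_i$.

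\paragraph*{Charging the gains}
An offline eviction may have to pay twice: once for making room for another page, and once for requests that were served just before it.
Condition (A2) ensures that it can afford both charges.

\begin{lemma}[Offline accounting]\label{lem:offline}
For every admissible rule, $G\leq K\cdot\OPT$.
\end{lemma}

\begin{proof}
\emph{A lazy copy of \OPT.}
For each step $i$, choose a moment $t_i$ between steps $i-1$ and $i$, where step $0$ is the start.
If step $i$ is a tick and \OPT holds $v_i$ at some such moment, choose one of these.
Otherwise, choose the moment just before step $i$.
Let $X_i$ be the cache of \OPT at $t_i$.

We maintain a set $Y$ of $k$ pages, which starts as the initial cache.
If $v_i\in X_i\setminus Y$ at step $i$, we replace some $q_i\in Y\setminus X_i$ by $v_i$ and call the step a \emph{swap}.
If $v_i\notin X_i\cup Y$, we call it a \emph{miss}.

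\emph{The potential.}
For a hole $p$, let $c(p)=\ell(p)$.
For a cached page, let $c(p)$ be the level it will have at its next eviction, or its final level if it is never evicted again.
Define
\[
\Phi=\sum_{p\in C_\ALG}c(p)-\sum_{p\in Y}c(p).
\]
Initially $\Phi=0$.
At the end $c=\ell$ and the cache holds $k$ pages of largest level, so $\Phi\geq0$.

Step $i$ changes $c$ only at $v_i$, from a value $c^-\leq\lambda_i$ to a value $c^+\leq\lambda_i+\theta_i$.
The first sum in $\Phi$ changes by $c^+-m$.
This is also true for a tick, where $c^+=m$.
The second sum changes by $c^+-c(q_i)$ at a swap, by zero at a miss, and by $c^+-c^-$ otherwise.
Hence
\begin{equation}\label{eq:charges}
g_i+\Delta\Phi\leq
\begin{cases}
c(q_i)-\lambda_i&\text{at a swap,}\\
\theta_i&\text{at a miss,}\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Both charges are at most $K$.
For a swap, this is because no level exceeds $\lambda_i+K$ at a tick or after the capping of a payment, and the level of a page never increases while it is cached.
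It remains to show that the charges sum to at most $K\cdot\OPT$.

\emph{Charges to delay.}
Consider a miss $i$ such that \OPT lacks $v_i$ from the start of its current window until step $i$.
By the choice of $t_i$, every miss at a tick is of this kind.
The requests on $v_i$ that are pending for \ALG are then also pending for \OPT.
They have accumulated one unit of delay by the time of a tick.
By the time of a payment they have accumulated at least $\theta_i$ units, in addition to the unit removed by a tick for $v_i$ in the same window.
Thus the delay cost of \OPT covers all these misses.

\emph{Charges to evictions.}
Any other miss $i$ is a payment, and we charge it to the last offline eviction of $v_i$ before $t_i$.
That eviction lies in the window of the payment, so no eviction is charged by two misses.
We charge a swap $j$ to the last offline eviction of $q_j$ before $t_j$.
It exists because every page of $Y$ was held by \OPT when it entered $Y$.
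For the same reason, no eviction is charged by two swaps.

Suppose that one eviction of a page $q$ is charged by a miss $i$ and a swap $j$.
Then $j<i$.
Otherwise $q$ would enter $Y$ between the two steps, so \OPT would hold it between $t_i$ and $t_j$, and the two evictions would differ.
The eviction lies in the window of payment $i$ and precedes step $j$, so step $j$ lies in that window too.
Thus $c(q)=\ell(q)$ at step $j$.
This level is unchanged until payment $i$, since a tick for $q$ can only be the first step of the window.
The total charge is therefore $\ell(q)-\lambda_j+\theta_i$.
It is at most $K$ by (A2) if step $j$ is a payment, and by $\ell(q)\leq\lambda_j$ if it is a tick.

Every offline eviction is thus charged at most $K$, which is the cost of the accompanying fetch.
Summing~\eqref{eq:charges} proves the lemma.
\end{proof}

\paragraph*{The online cost}
For a payment of depth $e$, let $\kappa$ be the total amount by which capping lowers the levels.
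We define its \emph{excess} as
\begin{equation}\label{eq:excess}
N=K(1-\Delta T)-(K+k)e+\kappa+\bigl(x(v)-\theta\bigr).
\end{equation}
A tick has excess $N=0$.
Let $U$ be the total amount truncated from counters in a step, and let
\[
\Psi=Kd+\frac{k(k+1)}2-\sum_{p\in C_\ALG}\bigl(\ell(p)-B\bigr).
\]
Initially $\Psi=0$.
The $i$-th smallest cached level is at most $B+i$, so $\Psi\geq Kd\geq0$ at all times.

\begin{lemma}[Online accounting]\label{lem:online}
For every admissible rule,
\[
K\cdot\ALG+\Psi_{\mathrm{final}}=(K+k+1)\,G+\sum_i(N_i+U_i).
\]
\end{lemma}

\begin{proof}
All online delay is removed from the counters by ticks, payments and truncations.
So $K\cdot\ALG$ is the sum of $1$ per tick, $K+x(v)$ per payment, and $\sum_iU_i$.
At a tick, $g=1$ and $1+\Delta\Psi=K+k+1$.
At a payment,
\[
\Delta\Psi=(K+k)(m-B)-K\Delta T-(\lambda+\theta-m-\kappa).
\]
Since $m-B=g-e$ and $m-\lambda=g$, this gives $K+x(v)+\Delta\Psi=(K+k+1)g+N$.
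Summing over all steps completes the proof.
\end{proof}

\subsection{The algorithm \texorpdfstring{\LEV}{Levels} and its competitive ratio}\label{sec:rule}

Let $k\geq4$ and $K=k$.
By the two lemmas, it suffices to find an admissible rule with $\sum_i(N_i+U_i)\leq0$.

\paragraph*{The rule}
Every hole $p$ has an \emph{allowance} $\gamma(p)\in\{k-2,k-1,k\}$.
Initially $\gamma(h)=k$, and the other holes have allowance $k-1$.
We call the cache \emph{spread} if its $k$ levels are distinct, which means that $r=d\leq1$.
\LEV is the level algorithm with
\[
e(v)=\begin{cases}
0&\text{if }\ell(v)=B,\\
2&\text{if the cache is spread, }\ell(v)\leq B-2\text{ and }\gamma(v)\geq k-1,\\
1&\text{otherwise,}
\end{cases}
\]
and
\[
\theta(v)=\min\{\gamma(v),\,T+1-\lambda(v)\}.
\]
At the end of each step, it makes the following updates.
\begin{enumerate}
\item After a payment of depth $e$, the evicted page gets allowance $k$. Each other hole that was in $Z$ before the step lowers its allowance to $k-e$, if it is larger.
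\item Each hole below the current level $B$ lowers its allowance to $k-1$, if it is larger.
\item Each counter that exceeds the allowance of its page is truncated to that allowance.
\end{enumerate}
With a single hole, ticks and payments alternate, and \LEV is $\frac{k+1}k$-\FIFO.

\begin{lemma}[Properties of the rule]\label{lem:rule}
The rule is admissible, and the following hold between steps.
\begin{enumerate}[(i)]
\item We have $\gamma(h)=k$. If $r\geq1$, then $\gamma(p)\geq k-1$ for all $p\in Z$.
\item Every $p\in Z$ satisfies $x(p)\leq\theta(p)=\min\{\gamma(p),k-d+1\}$.
\item If $r=0$ and the next step is a payment for $v$, then $x(h)<1$ and $v\neq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The definition of the depth gives $\ell(v)\leq\lambda(v)$ and $\gamma(v)-e(v)\geq k-3\geq1$, and (A1) follows.
After a payment with base $\lambda'=B-e$, each page $p$ that remains a hole has $\gamma(p)\leq k+\lambda'-\ell(p)$.
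This follows from the first update if $\ell(p)=B$, and from $\gamma(p)\leq k-1$ and $e\leq2$ if $\ell(p)<B$.
Allowances do not increase within a window, so (A2) holds.

No payment has occurred since $h$ became the distinguished hole, so $\gamma(h)=k$.
An allowance drops to $k-2$ only at a payment of depth two, which requires $r\leq1$.
Such a payment either increases $B$ or leaves $r=0$, in which case the next step increases $B$.
An increase of $B$ leaves $Z=\{h\}$, which proves (i).

For (ii), the counter of $h$ is zero after every step, and counters do not pass their thresholds between steps.
A step that keeps $B$ increases $d$ only if capping lowers $T$, which requires $e=2$ and $d=1$.
It leaves $d=2$ and truncates the counters in $Z$ to at most $k-2$.

For (iii), $r=0$ implies $\theta(h)\geq2$, and a tick is executed as soon as $x(h)=1$.
\end{proof}

\begin{lemma}[Excess of a payment]\label{lem:table}
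Every payment of \LEV is described by one of the following rows.
\[
\begin{array}{clrr}
\toprule
e&\text{condition before the payment}&\Delta T&N\\
\midrule
0&\gamma(v)\geq k-d+1&1&0\\
0&\gamma(v)\leq k-d&0&k\\
1&d\geq1,\ \gamma(v)\geq k-d+2&1&\leq-k-3\\
1&d\geq1,\ \gamma(v)\leq k-d+1&0&-k\\
1&d=0&-1&1\\
2&d=1&-1&1-2k\\
2&d=0&-2&3-k\\
\bottomrule
\end{array}
\]
In the last three rows, the payment leaves $s\geq1$.
\end{lemma}

\begin{proof}
The cap is $\lambda+k=T+d-e$.
In the first four rows it has no effect, and $T$ increases exactly when $\gamma(v)\geq T+1-\lambda=k-d+e+1$.
In the last three rows the cache is spread, so $\kappa$ is $1$, $1$ and $3$, respectively.
At least two cached pages then end at level $\lambda+k\geq B+2$, which is above the new clock.

We have $x(v)=\theta$ if $e=0$, by Lemma~\ref{lem:rule}(ii), and also if $\theta=\gamma(v)$.
Only the third row remains.
There $x(v)\leq k-1$ and $\theta\geq2$, so $x(v)-\theta\leq k-3$.
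The values of $N$ now follow from~\eqref{eq:excess}.
\end{proof}

\paragraph*{The reserve}
We pay for positive excess and for truncations from a reserve $R=R_1+R_2+R_3$.
Let $\tau=1$ if some page of $Z$ has allowance below $k$, and $\tau=0$ otherwise.
Note that $\tau\leq z$.
Define
\begin{align*}
R_1&=\begin{cases}(k+3)z&\text{if }s=0,\\ 2z+(k-2)\tau&\text{if }s\geq1,\end{cases}\\
R_2&=\text{the number of holes with allowance }k-2,\\
R_3&=\ind{s=0\text{ and some hole has level }B-1}.
\end{align*}
The reserve is nonnegative and initially zero.

\begin{lemma}[Reserve changes]\label{lem:reserve}
Every step of \LEV satisfies $N+U+\Delta R\leq0$.
\end{lemma}

\begin{proof}
Write $D=N+U+\Delta R$.
Primes mark values after the step.
We use three observations.

First, only pages of $Z$ can have their allowance lowered or their counter truncated.
At a payment of depth two, each contributes at most $3$ to $U+\Delta R_2$.
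At any other step, each contributes at most $1$ to $U$, and $R_2$ does not increase.

Second, $R_1\geq2z+(k-2)\tau$ holds for every value of $s$.

Third, consider a payment of depth one from a spread cache.
Its page has allowance $k-2$ or level $B-1$.
Hence,
\begin{equation}\label{eq:spread}
\text{if such a payment leaves }s'\geq1,\text{ then }\Delta R_2+\Delta R_3\leq-1.
\end{equation}

We begin with the steps at which $r\geq1$.
They keep $B$ and do not decrease $s$, so $\Delta R_3\leq0$.
If $e=0$, then $z'=z$.
If $e\geq1$, then $z'=z+1$, and $R_1'\leq2z+k$ whenever $s'\geq1$.

\emph{Case 1: $r\geq1$ and $e=0$.}
No allowance is lowered, so $U=0$.
If $\Delta T=1$, then $N=0$, $s'=s$ and $\tau'\leq\tau$, so $D\leq0$.
Otherwise $N=k$ and $k-1\leq\gamma(v)\leq k-d$ by Lemma~\ref{lem:rule}(i).
This forces $r=d=1$ and $v\neq h$, so $s=0$, $s'=1$ and $z\geq1$.
The old and the new $h$ both have allowance $k$, so $\tau'\leq z-1$.
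Therefore
\[
D\leq k+2z+(k-2)(z-1)-(k+3)z=2-3z<0.
\]

\emph{Case 2: $r\geq1$, $d\geq2$ and $e=1$.}
The counters in $Z$ are at most $k-1$ by Lemma~\ref{lem:rule}(ii), so $U=0$.
If $\Delta T=1$, then $s'=s$ and $\Delta R_1\leq k+3\leq-N$.
If $\Delta T=0$, then $s'\geq1$ and $\Delta R_1\leq k=-N$.

\emph{Case 3: $r=d=1$ and $e=1$.}
Here $\Delta T=0$, $s=0$ and $s'=1$.
Thus
\[
N+U+\Delta R_1\leq-k+(z+1)+(2z+k)-(k+3)z\leq1,
\]
and~\eqref{eq:spread} gives $D\leq0$.

\emph{Case 4: $r=d=1$ and $e=2$.}
Here $s=0$ and $s'\geq1$, so
\[
D\leq(1-2k)+3(z+1)+(2z+k)-(k+3)z\leq4-k\leq0.
\]

In the remaining cases $r=0$.
Then $z'=0$, so $\Delta R_1=-R_1\leq-2z$.
The counter of $h$ is not truncated, by Lemma~\ref{lem:rule}(iii).

\emph{Case 5: the step is a tick.}
We have $U\leq z$.
Exactly $z$ holes end at level $B'-1$, so $R_3'\leq z$ and $D\leq0$.

\emph{Case 6: $r=0$ and $e=0$.}
Since $v\in Z-h$, we have $z\geq1$ and $U\leq z-1$.
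If $\Delta T=1$, then $D\leq(z-1)-2z+1<0$.
Otherwise $\gamma(v)\leq k-d$, so $d=s=0$ or $\tau=1$.
In both situations $R_1\geq2z+k-2$.
The new level $B+\gamma(v)$ of $v$ lies in $\{B+2,\dots,T\}$ and is shared with another cached page.
Hence $s'\geq1$ and $R_3'=0$, which gives
\[
D\leq k+(z-1)-(2z+k-2)=1-z\leq0.
\]

\emph{Case 7: $r=0$, $d\geq1$ and $e=1$.}
Here $D\leq-k+z-2z+1<0$.

\emph{Case 8: $r=d=0$ and $e=1$.}
Here $N+U+\Delta R_1\leq1+z-2z\leq1$, and~\eqref{eq:spread} gives $D\leq0$.

\emph{Case 9: $r=d=0$ and $e=2$.}
The page $h$ contributes only $1$ to $U+\Delta R_2$, and $R_3'=0$.
Thus
\[
D\leq(3-k)+(3z+1)-(k+3)z\leq4-k\leq0.\qedhere
\]
\end{proof}

\paragraph*{Competitive guarantee}
We can now combine the lemmas.

\thmMain*

\begin{proof}
The algorithm observes the input only through its counters, so it is nonclairvoyant.
Summing Lemma~\ref{lem:reserve} gives $\sum_i(N_i+U_i)\leq0$.
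Lemmas~\ref{lem:online} and~\ref{lem:offline} with $K=k$ then yield
\[
k\cdot\ALG\leq(2k+1)\,G\leq(2k+1)\,k\cdot\OPT.\qedhere
\]
\end{proof}

\section{Upper bounds for small caches}\label{sec:small-upper}

Level algorithms also improve on $2k+2$ for two and three cache slots.

\begin{theorem}\label{thm:small-upper}
On any number of pages, paging with delay has a deterministic nonclairvoyant algorithm that is strictly $\frac{15}2$-competitive for $k=3$, and one that is strictly $(3+\sqrt7)$-competitive for $k=2$.
\end{theorem}

\begin{proof}
\emph{Three slots.}
Use \LEV with depth one in place of depth two.
All allowances are then at least $k-1=2$, so $\gamma(v)-e(v)\geq1$ and every cap is at least $B+2$.
Hence Lemmas~\ref{lem:rule} and~\ref{lem:table} remain valid.
In the proof of Lemma~\ref{lem:reserve}, Cases~4 and~9 do not occur, and only~\eqref{eq:spread} is lost.
Thus $D\leq1$ in Cases~3 and~8, which we call \emph{exceptional}, and $D\leq0$ otherwise.

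A step in Case~8 has gain two.
A step in Case~3 has gain one and leaves $r=0$ and $d=1$.
The next step is then not exceptional and has gain at least one; if there is no next step, then $\Psi_{\mathrm{final}}\geq3$.
All gains are nonnegative, so at most $G/2+\Psi_{\mathrm{final}}$ steps are exceptional.
Lemmas~\ref{lem:online} and~\ref{lem:offline} give $3\cdot\ALG\leq\frac{15}2G\leq\frac{15}2\cdot3\cdot\OPT$.

\emph{Two slots.}
Let $K=\sqrt7$, never truncate, and use the rule
\[
\bigl(e(v),\theta(v)\bigr)=\begin{cases}
(0,\ \min\{2,T+1-B\})&\text{if }\ell(v)=B,\\
(K-2,\ K-1)&\text{if }\ell(v)<B.
\end{cases}
\]
Every threshold is at most $2$, and every cap is at least $B+2\geq T$.
It follows that the rule is admissible, that $\kappa=0$, and that $\Delta T\in\{0,1\}$.
The threshold of a page does not decrease while it stays in $Z$ with the clock unchanged.
So a payment of depth zero has $x(v)=\theta$, and its excess is $0$ if $d\geq1$ and $K$ if $d=0$.
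Any other payment has $x(v)\leq2$ and therefore
\[
N\leq K(1-\Delta T)-(K^2-4)+(3-K)=-K\Delta T.
\]

We claim that $N+\Delta R\leq0$ for the reserve $R=K\cdot\ind{z\geq1\text{ and }s=0}$.
If $r\geq1$, a payment of depth zero has $N=0$ and keeps $z$ and $s$.
Any other payment with $r\geq1$ has $N\leq-K$, or has $N\leq0$ and leaves $s\geq1$.
If $r=0$, the reserve drops to zero.
The excess is then positive only for a payment of depth zero with $d=0$.
Such a payment has $v\neq h$ because $\theta(h)=2$, so $R=K$ before it.
Thus $\sum_iN_i\leq0$, and Lemmas~\ref{lem:online} and~\ref{lem:offline} give the ratio $K+3$.
\end{proof}

\section{A lower bound for paging with deadlines}\label{sec:deadlines}

An offline move that replaces $p$ by $p'$ can be \emph{routed through} a third page $q$: it replaces $p$ by $q$ and then $q$ by $p'$.
This serves the pending requests on $q$ for one additional unit and leaves the later caches unchanged.
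The construction in~\cite{MTW} holds back one request for this purpose.
We hold back a request on every hole.

\thmDeadlines*

\begin{proof}
Let $m=n-k$.
A request is \emph{immediate} if its deadline is its arrival time.
The input consists of rounds.

Let $P_0$ be the offline cache at the start of a round.
While \ALG lacks a page of $P_0$, the adversary issues an immediate request on that page.
These requests are free offline, so they stop unless \ALG has unbounded ratio.
At a time $t$ at which both caches equal $P_0$, the adversary releases requests on the holes $q_1,\dots,q_m$, with deadlines $t+1,\dots,t+m$.

For $i=1,\dots,m$, let $S_i=P_{i-1}+q_i$.
During $(t+i,t+i+1)$, the adversary issues $k$ immediate requests, or only $k-1$ if $i=1$.
Each is on a page of $S_i$ that \ALG lacks at the time.
Choose a page $z_i\in S_i$ that receives none of them, with $z_1\neq q_1$, and set $P_i=S_i-z_i$.

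The algorithm pays one fetch for each immediate request.
It also fetches $q_i$ during $[t,t+i]$, when no immediate request asks for that page.
Its cost in the round is therefore at least $m(k+1)-1$.

If $z_i\neq q_i$, the offline schedule replaces $z_i$ by $q_i$ at time $t+i$.
It serves all the remaining $q_i$ by routing its move at time $t+1$ through them.
It holds $P_i$ during $(t+i,t+i+1)$ and pays $m$ in the round.
Repeating the round gives the ratio $k+1-\frac1m$.
\end{proof}

A \emph{threshold algorithm} fetches a page exactly when the delay of its pending requests reaches a fixed value $\delta>0$, and it may use any deterministic eviction rule.
By~\cite[Proposition~6.3]{MTW}, a deterministic lower bound of $\rho\geq1$ for deadlines implies a lower bound of $\rho+k+1$ for threshold algorithms with the same $k$ and $n$.
So $1$-\FIFO is optimal in this class as $n$ grows.

\begin{corollary}
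No threshold algorithm for paging with delay has competitive ratio below $2k+2-\frac1{n-k}$.
\end{corollary}

\section{Lower bounds for small caches}\label{sec:small-lower}

In this section we specify delay functions only until the end of the construction.
Afterwards they grow without bound, and an offline schedule serves all its pending requests at cost at most $n$.

\subsection{One slot without clairvoyance}

\begin{proposition}\label{prop:one}
For $k=1$, every deterministic nonclairvoyant algorithm for paging with delay has competitive ratio at least $4-\frac8{n+1}$.
\end{proposition}

\begin{proof}
Let $a$ be the initially cached page, and let $q_1,\dots,q_m$ be the others.
To \emph{activate} a request, the adversary lets its delay grow until \ALG serves it and keeps it constant afterwards.
This is possible because \ALG is nonclairvoyant.
A request has zero delay until it is activated.

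At time zero, each $q_i$ receives a request.
In every round, the pages $q_1,\dots,q_m$ take turns.
The turn of $q_i$ has three parts.
\begin{enumerate}
\item If the latest request on $q_i$ is pending for \ALG, activate it, let $\delta$ be its final delay, and set $b=1$. Otherwise set $\delta=b=0$.
\item While \ALG lacks $a$, release a request on $a$ and activate it. This stops unless \ALG has unbounded ratio. Let $\delta'$ be the total delay of these requests.
\item Release a new request on $q_i$.
\end{enumerate}
We attribute the online cost $1+b+\delta+\delta'$ to the turn.
The first unit is the fetch that serves the old request on $q_i$, whenever it occurs.
If $b=1$, then \ALG also fetches $a$ during the turn.

Consider four offline schedules.
The first stays at $a$ and pays $\delta$ per turn.
The second stays at $a$, except that it begins each round by visiting the pages with $b=1$.
It pays $b$ per turn and at most one more unit per round.
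The third holds $q_i$ during its turn in every odd round and stays at $a$ in every even round.
In an odd round it pays $1+\delta'$ per turn and one unit to return to $a$.
In an even round it pays nothing, as it served the activated requests on their release.
The fourth schedule does the same with the parities exchanged, after serving the initial requests at time zero.

After $M$ rounds, the four schedules together cost at most $\ALG+2M+5n$, and $\ALG\geq mM$.
Hence $4\cdot\OPT\leq(1+\frac2m)\ALG+5n$.
Letting $M\to\infty$ gives the ratio $\frac{4m}{m+2}=4-\frac8{n+1}$.
\end{proof}

\subsection{The adversary for clairvoyant algorithms}

Fix a $\rho$-competitive clairvoyant algorithm on $n\geq k+2$ pages, where we may assume $\rho\geq2k+1$.
Fix $\varepsilon>0$, and set
\[
\alpha=\frac1{\rho-k-1},\qquad \beta=\tfrac32k(k+1)\alpha^2-1.
\]
The adversary extends its input over time.
We write $\cost(\cdot)$ for the cost accrued up to the current time, including the delay of pending requests.
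Two kinds of requests are used.

\paragraph*{Probes}
Suppose that \ALG lacks $p$ at some moment.
To \emph{probe} $p$, the adversary releases requests on $p$, one at a time, until \ALG has fetched $p$ after that moment.
Each request quickly accumulates the same tiny delay and then stays constant.
The probe ends because \ALG is competitive.
Its \emph{size} $\delta\geq0$ is the sum of these delays.
A schedule pays nothing for the probe if it holds $p$, and at most $\delta$ otherwise.
The algorithm pays $1+\delta$, up to the delay of the last request.

We let the tiny delays decrease geometrically from probe to probe, so that these errors sum to at most $\varepsilon$.
We let the durations decrease geometrically from request to request, so that any number of probes fit into any given time interval.
In a sequence of probes \emph{in} a set $S$ of $k+1$ pages, each probe after the first is for a page of $S$ that \ALG lacks right after the fetch that ended the previous one.

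\paragraph*{Held requests and positions}
A \emph{held request} has zero delay until a time interval chosen at its release, its \emph{ramp}.
On the ramp, its delay climbs to $3$ in increments of at most $\varepsilon$.
Before and after each increment there is a \emph{pause}, a subinterval of the ramp on which the delay is constant.
The adversary can place the whole remaining input inside one pause, which limits the value of clairvoyance.

A \emph{position} consists of an input up to the current time, an offline schedule $O$, and a held request on a page outside the cache of $O$, such that
\begin{enumerate}
\item the ramp lies in the future,
\item $O$ has fetched some page since the held request was released, and
\item every other request pending for $O$ has constant delay from now until the ramp ends.
\end{enumerate}
By the second condition, $O$ can be modified to serve the held request for one extra unit, by routing.
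The \emph{lead} of the position is
\[
\cost(\ALG)+\ind{\text{the held request is pending for \ALG}}-\rho\cdot\cost(O).
\]
Since $O$ can be completed at cost $n$, the leads of all positions have a finite supremum $L$.
The \emph{deficit} of a position is $L$ minus its lead.

\begin{lemma}\label{lem:spread}
Let $|S|=k+1$ and $q'\notin S$.
For each $p\in S$, let $O_p$ be a schedule with current cache $S-p$ and cost at most $w(p)$.
Suppose that the requests pending for these schedules have constant delay on an interval starting at the current time.
Sort the values $w(p)$ as $w_0\leq\dots\leq w_k$, and let
\[
E=\cost(\ALG)+\ind{q'\notin C_\ALG}-L-\sum_{i=0}^kw_i.
\]
Then $w_i\geq\alpha(E+i-1-\varepsilon)+\beta$ for all $i$.
\end{lemma}

\begin{proof}
Release a held request on $q'$ with its ramp inside the given interval.
Before the ramp, make an unending sequence of probes in $S$.
Let $w^j(p)$ be $w(p)$ plus the sizes of those among the first $j$ probes that are for $p$, and let $\mu_j=\min_pw^j(p)$.
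The next $i$ probes leave one of the $i+1$ smallest values unchanged, so the sorted values satisfy $w^j_i\geq\mu_{j+i}$.

After $j+k$ probes there is a position of offline cost at most $\mu_j+1$.
To obtain it, keep a schedule $O_p$ with $w^j(p)=\mu_j$ unchanged during the first $j$ probes.
If one of the next $k$ probes is for $p$, fetch $p$ before them and evict a page for which none of them asks.
Otherwise, fetch $p$ after them.
The lead of this position is at most $L$.
Accounting for the online cost of the probes, we get
\[
\rho(\mu_j+1)\geq E-\varepsilon+j+k+\sum_{i=0}^kw^{j+k}_i\geq E-\varepsilon+j+k+\sum_{i=0}^k\mu_{j+k+i}.
\]
The two outer expressions are equal for the sequence $\bar\mu_j=\alpha(E+j-1-\varepsilon)+\beta$.
Thus $f_j=\bar\mu_j-\mu_j$ satisfies $\rho f_j\leq\sum_{i=0}^kf_{j+k+i}$.
Also $f_j\leq C(j+1)$ for some $C>0$, since $\mu_j$ is nondecreasing.
Iterating $t$ times gives $f_j\leq(\frac{k+1}\rho)^tC(j+2kt+1)$, which tends to zero.
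Hence $w_i\geq\mu_i\geq\bar\mu_i$.
\end{proof}

\paragraph*{Stages}
Consider a position of deficit $\Delta<1$, with schedule $O$, offline cache $P$ and held page $q$.
The online cache equals $P$, since otherwise a probe for a page of $P$ would raise the lead by at least one.
By subtracting constants from the online and offline costs, we \emph{normalize} so that $\cost(O)=0$ and $L=0$.

The \emph{stage} from this position is played on $S=P+q$.
It opens by waiting for the first pause of the ramp in which \ALG has served the held request, or for the last pause if there is none.
Let $\delta_1$ be the minimum of $1$ and the delay in this pause.
We count the opening as probe number one, for $q$, of size $\delta_1$.
The stage continues inside the pause with probes in $S$, of sizes $\delta_2,\delta_3,\dots$.

For $p\in P$, the schedule $O_p$ extends $O$ by replacing $p$ with $q$ just before the ramp.
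The schedule $O_q$ keeps the cache $P$ and pays $\delta_1$ for the held request, either as delay or by routing.
None of them moves again.
After $J$ probes, the cost of $O_p$ is at most $w^J(p)$, defined as $\ind{p\neq q}$ plus the total size of the probes for $p$.
As before, $w^J_0\leq\dots\leq w^J_k$ are the sorted values.

\begin{lemma}\label{lem:stage}
After $J\geq1$ probes of a stage, every $q'\notin S$ and every $i$ satisfy
\begin{align}
\cost(\ALG)+\ind{\ALG\text{ has not fetched }q'\text{ in the stage}}&\geq J-k+\sum_{p\in S}w^J(p)-\Delta-2\varepsilon,\label{eq:stage-cost}\\
w^J_i&\geq\alpha(J+i-k-1-\Delta-3\varepsilon)+\beta.\label{eq:stage-spread}
\end{align}
If $n\geq k+3$ and \ALG has fetched a page outside $S$ in the stage, then $\alpha$ may be added to the right-hand side of~\eqref{eq:stage-spread}.
\end{lemma}

\begin{proof}
If the held request is pending at the start of the stage, \ALG pays at least $1+\delta_1-\varepsilon$ for it in the opening.
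Otherwise $\delta_1=0$.
Its cost after the opening is therefore at least $\delta_1-\Delta-\varepsilon$.
The other probes add at least $J-1+\delta_2+\dots+\delta_J-\varepsilon$.
The indicator, or else a fetch of $q'$, adds one more.
Since $\sum_pw^J(p)=k+\delta_1+\dots+\delta_J$, this proves~\eqref{eq:stage-cost}.

The page $q'$ was not cached at the start of the stage, so Lemma~\ref{lem:spread} applies with $E\geq J-k-\Delta-2\varepsilon$ and gives~\eqref{eq:stage-spread}.
For the last claim, choose $q'$ different from the fetched page.
That fetch has not been counted, so the bound on $E$ increases by one.
\end{proof}

\subsection{Cost analysis}

\thmSmall*

\begin{proof}
\emph{The general bound.}
Play $k+1$ probes of a stage.
Some page of $S$ is avoided by probes $2,\dots,k+1$, so $w^{k+1}_0\leq1$.
By~\eqref{eq:stage-spread}, $\beta\leq1+\alpha(\Delta+3\varepsilon)$.
As $\varepsilon$ and $\Delta$ can be arbitrarily small, $\beta\leq1$.
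This is equivalent to $\rho\geq k+1+\frac12\sqrt{3k(k+1)}$.

\emph{Three slots.}
For $k=3$ the general bound is exactly $7$.
We show that an algorithm close to this ratio has so little freedom that three stages defeat it.
Let $\rho=7+\eta$ with $\eta>0$ small, and take $\varepsilon=\eta$.
The symbols $\approx$, $\lesssim$ and $\gtrsim$ hide errors of at most an absolute constant times $\eta$.
We have $\alpha\approx\frac13$ and $\beta\approx1$.
In a stage with $\Delta\approx0$, inequality~\eqref{eq:stage-spread} becomes
\begin{equation}\label{eq:three}
w^J_i\gtrsim\frac{J+i-1}3\qquad(J\leq10).
\end{equation}

We use the following observation twice.
Suppose that, by the fourth probe of such a stage, a new held request has been released on a page outside $S$, with its ramp after the seventh probe.
Take a page $p\in S$ avoided by probes $2,3,4$.
The schedule $O_p$, with routing if $p=q$, serves the old held request and has cost $1$ after four probes.
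With one more fetch, chosen as in the proof of Lemma~\ref{lem:spread}, it has cost $2$ after seven probes.
In both of our applications, it then forms a position with the new held request.
By~\eqref{eq:stage-cost}, the lead of this position is $\gtrsim4+\sum_iw^7_i-14$.
The lead is at most zero, while $\sum_iw^7_i\gtrsim10$ by~\eqref{eq:three}.
Consequently,
\begin{equation}\label{eq:tight}
\text{this position has deficit}\approx0,\quad\text{and}\quad w^7_i\approx2+\tfrac i3\ \text{ for }i=0,\dots,3.
\end{equation}

\emph{Stage 1.}
Start from a position of deficit at most $\eta$, and call the set of its stage $S_1$.
All further requests and ramps will lie inside the pause reached by the opening, so older requests accumulate no more delay for our schedules.
After the opening, release a held request on a page $q_2\notin S_1$, and complete seven probes before its ramp.

By~\eqref{eq:tight}, we obtain a position of deficit $\approx0$ with held page $q_2$.
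Let $O'$ be its schedule, and write its cache as $S_1-q_3$.
One of the two pages with the smallest values $w^7$ differs from $q_3$; call it $p$.
Then $O''=O_p$ holds $q_3$, and $\cost(O'')\lesssim\cost(O')+\frac13$.

\emph{Stage 2.}
Release held requests on $q_3$ and on a page $q_4\notin S_1+q_2$, which exists as $n\geq6$.
Place the ramps of $q_2$, $q_3$ and $q_4$ one after another in this order.
The schedule $O''$ serves the request on $q_3$ on arrival.

Now play the stage from $O'$, on $S_2=S_1-q_3+q_2$.
From here on, $O_p$ and $w$ refer to this stage.
When $O_p$ replaces $p$ by $q_2$, let $O''$ replace $q_3$ by $q_2$.
Both then hold $S_2-p$, and $O''$ remains more expensive by $\lesssim\frac13$.

Apply~\eqref{eq:tight} with the held request on $q_3$.
It gives $w^7(p)\approx2+\frac i3$ for some $i\in\{0,\dots,3\}$.
Continue to $J=7+i$ probes.
By~\eqref{eq:three}, all values are now $\gtrsim2+\frac i3$.
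So the $i$ additional probes were for the $i$ pages with smaller values than $p$, and
\[
w^J(p)=w^7(p)\approx\frac{J-1}3.
\]
The algorithm has fetched neither $q_3$ nor $q_4$ in this stage, since otherwise Lemma~\ref{lem:stage} would give $w^J_0\gtrsim J/3$.
Both held requests are therefore pending for it.
The schedule $O_p$ and the request on $q_3$ form a position.
By~\eqref{eq:stage-cost} and~\eqref{eq:three}, its lead is
\[
\gtrsim J-3+\frac{4J+2}3-7\cdot\frac{J-1}3=0.
\]

\emph{Stage 3.}
Play the stage from this position.
After normalizing, it starts with $\cost(\ALG)\approx-1$ and $\cost(O'')\lesssim\frac13$.
If \ALG does not fetch $q_3$ in the opening, it pays delay $3$, and we stop.
Otherwise, we stop after the second probe, which is for a page other than $q_3$.
The sorted values are then $\delta_1,1,1,1+\delta_2$, so~\eqref{eq:three} gives $\delta_1\gtrsim\frac13$ and $\delta_2\gtrsim\frac13$.
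In both cases \ALG pays $\gtrsim\frac83$ in this stage, not counting any fetch of $q_4$.

The schedule $O''$ pays nothing in this stage, because it has already served the request on $q_3$ and holds the page of the second probe.
It forms a position with the held request on $q_4$.
That request is still pending for \ALG or has cost it another fetch.
The lead of this position is therefore
\[
\gtrsim-1+\tfrac83+1-7\cdot\tfrac13=\tfrac13.
\]
This contradicts $L=0$ if $\eta$ is at most a sufficiently small absolute constant $\eta_0$.
\end{proof}

\section{Discussion and future work}

For $k\geq4$, the deterministic competitive ratio of paging with delay is $2k+1$, regardless of clairvoyance and of the number of holes.
For $k\leq3$, additional holes make the problem strictly harder.
The exact ratios for $k=2$ and $k=3$ remain open, as does the clairvoyant ratio for $k=1$.
We also do not know whether the ratio $7$ can be attained for $k=3$ and $n=5$, the only pair $(k,n)$ for which the attainability of $2k+1$ is still undecided.

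For deadlines, $k+1$ is the optimal guarantee in terms of $k$ alone.
On a fixed number $n\geq k+2$ of pages, a gap of $\frac1{n-k}$ remains, and it would be interesting to know whether an algorithm can profit from having few holes.

\end{document}
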